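\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\given}{\,|\,}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\mO}{\mathbf{O}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mW}{\mathbf{W}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

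\begin{document}

\title{\LARGE On a short proof of bootstrap consistency for matching estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cite{lin2024} showed that nearest neighbor matching estimators of the average treatment effect remain asymptotically linear under the naive bootstrap when the number of matches, $M$, diverges, and deduced bootstrap consistency. This paper gives a short proof, based on two elementary lemmas, that treats the original and the bootstrap sample at once. It needs no bounds on the covariate density, no regularity of the boundary of its support, and no logarithmic conditions on $M$. One conclusion of the original theorem has to be corrected. Consistency holds when the pooled sample is resampled. When the two treatment groups are resampled separately, it holds if and only if the average effects on the treated and on the controls agree.
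\end{abstract}

\section{Introduction}

Nearest neighbor (NN) matching estimates an average treatment effect by comparing each subject with the $M$ most similar subjects who received the other treatment. For fixed $M$, the bias-corrected estimator is asymptotically normal \citep{abadie2006,abadie2011}, yet the bootstrap of \cite{efron1979} can fail \citep{abadie2008}. Letting $M$ grow changes the picture. \cite{lin2023} proved that the number of times a subject is used as a match then estimates a density ratio, which makes the estimator efficient. \cite{lin2024} carried this fact over to the bootstrap sample and derived from it their main result, a bootstrap consistency theorem (Theorem 3.3 there; all our references are to the arXiv version).

That proof is long. It represents bootstrap NN distances by mixtures of order statistics, finds the limits of all moments of the measure of a catchment area, and integrates these limits with the help of Lusin's theorem and a maximal inequality. A separate calculation bounds the matching distances, and the corresponding facts for the original sample are imported from \cite{lin2023}.

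We know of no other proof for a bootstrap that recomputes the matches. \cite{shi2024} obtain rates for a multiplier bootstrap by the Malliavin--Stein method, assuming Lipschitz densities. \cite{lin2026} bootstrap cross-fitted estimators while holding the nuisance estimates fixed. In a different direction, \cite{viel2026} obtains error rates for matching without compact supports or densities bounded away from zero.

This paper replaces the calculations above by two observations. First, the number of matching balls that cover any given point is of order $M$ in every $L^q$ (Lemma \ref{lem:cover}). At a sample point this gives uniform integrability of the matched times, and integrated over space it bounds the matching distances. Second, the matched times then only need to converge in probability, which follows from Chebyshev's inequality applied to finitely many balls (Lemma \ref{lem:limit}). No earlier result on matching is used. We recover both expansions in the theorem of \cite{lin2024} under weaker assumptions. We also recover its distributional conclusion in every case in which it is true; Example \ref{ex} shows that it can fail.

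Several ingredients are borrowed. The decomposition of the estimator and the Taylor expansion of its bias are due to \cite{abadie2006,abadie2011}. The reduction to mean-square convergence of the matched times is that of \cite{lin2023} and \cite{lin2024}. The cones in the proof of Lemma \ref{lem:cover} are those of \cite{stone1977}, and \cite{devroye2017} use cones and Lebesgue points to study Voronoi cells under an arbitrary density. Bounding sums of powers of NN distances through volumes is also a known device; see \cite{liitiainen2008} and \citet[Chapter 2]{biau2015}.

\section{Setup and methods}

\subsection{Matching methods}

Let $X\in\cX\subset\bR^d$ be a covariate, $D\in\{0,1\}$ a treatment indicator, and $Y(0),Y(1)$ real potential outcomes. The data $\mO=(O_1,\ldots,O_n)$ are copies $O_i=(X_i,D_i,Y_i)$ of $O=(X,D,Y)$, where $Y=Y(D)$, and $\mX,\mD$ collect the covariates and the treatments. The target is $\tau:=\E[Y(1)-Y(0)]$. For $\omega\in\{0,1\}$ put
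\[
e(x):=\P(D=1\given X=x),\qquad \mu_\omega(x):=\E[Y\given X=x,D=\omega],
\]
and let $\hat\mu_\omega$ be an estimator of $\mu_\omega$ computed from $\mO$.

The \emph{matches} $\cJ_M(i)$ of subject $i$ are the $M$ subjects of the other treatment group that are nearest to $X_i$ in the Euclidean norm, or that whole group if it has fewer than $M$ members. The matching estimator and its bias term are
\begin{align*}
\hat\tau_M&:=\frac1n\sum_{i=1}^n\frac{2D_i-1}{M}\sum_{j\in\cJ_M(i)}(Y_i-Y_j),\\
B_M&:=\frac1n\sum_{i=1}^n\frac{2D_i-1}{M}\sum_{j\in\cJ_M(i)}\big\{\mu_{1-D_i}(X_i)-\mu_{1-D_i}(X_j)\big\}.
\end{align*}
Replacing $\mu_\omega$ by $\hat\mu_\omega$ in $B_M$ gives $\hat B_M$, and $\hat\tau_M^{\rm bc}:=\hat\tau_M-\hat B_M$.

\subsection{The naive bootstrap}

A bootstrap sample consists of $n$ \emph{units} $O_i^*=(X_i^*,D_i^*,Y_i^*)$, each a copy of an observation. Let $n_\omega$ be the number of observations with $D_i=\omega$. We consider three schemes.
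\begin{itemize}[itemsep=0pt]
\item \emph{Stratified}: draw $n_\omega$ times with replacement from group $\omega$, independently for $\omega=0,1$. This is the scheme defined in \citet[Section 2.2]{lin2024}.
\item \emph{Pooled}: draw $n$ times with replacement from the whole sample.
\item \emph{Trivial}: take $O_i^*=O_i$.
\end{itemize}
The statistics $\hat\tau_M^*$, $B_M^*$, $\hat B_M^*$ and $\hat\tau_M^{*,{\rm bc}}$ are given by the formulas above, applied to the units. The matches are recomputed, with ties broken arbitrarily, while $\hat\mu_\omega$ is not refitted. Under the trivial scheme these are the original statistics, which therefore need no separate analysis.

\section{Bootstrap theory}

\subsection{Setup}

Let $W_i$ be the number of copies of $O_i$ among the units and $\mW:=(W_1,\ldots,W_n)$, so that $\sum_iW_i=n$. All three schemes have the following properties.
\begin{enumerate}[itemsep=0pt,label=(W\arabic*)]
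\item\label{W1} The law of $\mW$ given $\mO$ depends only on $\mD$, and the triples $(X_i,D_i,W_i)$ are exchangeable.
\item\label{W2} Given $\mO$, if $I$ is a set of indices from one treatment group, then $\sum_{i\in I}W_i$ is binomial with mean $|I|$.
\end{enumerate}
The number of trials in \ref{W2} is $n_\omega$, $n$ and $|I|$, respectively. In particular $\E[2^{W_i}\given\mO]\le3$, so each conditional moment of $W_i$ is bounded by a constant.

The symbols $\P$, $\E$, $o_\P$ and $O_\P$ refer to the joint law of the data and the resampling. Since $\P(|Z_n|>\epsilon\given\mO)$ is bounded and has mean $\P(|Z_n|>\epsilon)$, the statement $Z_n=o_\P(1)$ is equivalent to ``$Z_n=o_{\P_W}(1)$ in $\P_O$-probability'' in the notation of \cite{lin2024}.

\subsection{Theory}

\begin{assumption}\label{asp:1}
The vectors $(X_i,D_i,Y_i(0),Y_i(1))$ are i.i.d., and for $\omega\in\{0,1\}$:
\begin{enumerate}[itemsep=0pt,label=(\roman*)]
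\item $D$ and $(Y(0),Y(1))$ are independent given $X$, and $\eta<e(X)<1-\eta$ a.s.\ for some $\eta>0$;
\item $\E[\mu_\omega(X)^2]<\infty$, and $\sigma_\omega^2(X):=\Var[Y(\omega)\given X]\le C_\sigma$ a.s.\ for some constant $C_\sigma$;
\item $X$ has a Lebesgue density $f$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{asp:2}
The set $\cX$ is bounded. With $k:=\lfloor d/2\rfloor+1$, for $\omega\in\{0,1\}$:
\begin{enumerate}[itemsep=0pt,label=(\roman*)]
\item $\mu_\omega$ and $\hat\mu_\omega$ are $k$ times differentiable on the convex hull of $\cX$, where their partial derivatives of order $k$ have supremum norms $O(1)$ and $O_\P(1)$, respectively;
\item for $1\le\ell<k$, the partial derivatives of order $\ell$ of $\hat\mu_\omega-\mu_\omega$ have supremum norms $O_\P(n^{-\gamma_\ell})$ on $\cX$, for some constant $\gamma_\ell>1/2-\ell/d$.
\end{enumerate}
\end{assumption}

These are Assumptions 3.1 and 3.2 of \cite{lin2024}, together with two consequences of their Assumption 4.1: a density exists and the support is bounded. Their upper and lower bounds on the densities and their condition on the shape of the support are dropped. They leave the domain of the derivatives implicit; we name the convex hull because Taylor's formula, in their proof and in ours, is applied along segments.

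Set $\gamma_k:=0$, $p:=\P(D=1)$, $\tau_\omega:=\E[Y(1)-Y(0)\given D=\omega]$, and
\begin{align*}
\gamma&:=\min_{1\le\ell\le k}\Big\{1-\Big(\frac12-\gamma_\ell\Big)\frac d\ell\Big\},\\
\chi_0(O)&:=\mu_1(X)-\mu_0(X)+\Big\{\frac{D}{e(X)}-\frac{1-D}{1-e(X)}\Big\}\{Y-\mu_D(X)\},\\
\sigma^2&:=\Var[\chi_0(O)]=\Var[\mu_1(X)-\mu_0(X)]+\E\Big[\frac{\sigma_1^2(X)}{e(X)}+\frac{\sigma_0^2(X)}{1-e(X)}\Big].
\end{align*}
The three displayed quantities are the same as in \cite{lin2024}.

\begin{theorem}[Linearization and bootstrap consistency]\label{thm:main}
Let Assumption \ref{asp:1} hold, and let $M\to\infty$ and $M/n\to0$.
\begin{enumerate}[itemsep=0pt,label=(\roman*)]
\item\label{main1} Under each of the three schemes,
\[
\sqrt n(\hat\tau_M^*-B_M^*-\tau)=\frac1{\sqrt n}\sum_{i=1}^nW_i\{\chi_0(O_i)-\tau\}+o_\P(1).
\]
\item\label{main2} If also Assumption \ref{asp:2} holds and $M/n^\gamma\to0$, then under each scheme
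\[
\sqrt n(\hat\tau_M^{*,{\rm bc}}-\hat\tau_M^{\rm bc})=\frac1{\sqrt n}\sum_{i=1}^n(W_i-1)\chi_0(O_i)+o_\P(1).
\]
\item\label{main3} If moreover $\sigma>0$, then $\sqrt n(\hat\tau_M^{\rm bc}-\tau)$ converges in law to $N(0,\sigma^2)$, and
\begin{equation}\label{eq:normal}
\sup_{t\in\bR}\Big|\P\big(\sqrt n(\hat\tau_M^{*,{\rm bc}}-\hat\tau_M^{\rm bc})\le t\given\mO\big)-\P\big(N(0,\sigma_*^2)\le t\big)\Big|=o_\P(1),
\end{equation}
where $\sigma_*^2=\sigma^2$ for the pooled scheme and $\sigma_*^2=\sigma^2-p(1-p)(\tau_1-\tau_0)^2>0$ for the stratified scheme. Consequently,
\begin{equation}\label{eq:consistent}
\sup_{t\in\bR}\Big|\P\big(\sqrt n(\hat\tau_M^{*,{\rm bc}}-\hat\tau_M^{\rm bc})\le t\given\mO\big)-\P\big(\sqrt n(\hat\tau_M^{\rm bc}-\tau)\le t\big)\Big|=o_\P(1)
\end{equation}
holds for the pooled scheme, and holds for the stratified scheme if and only if $\tau_1=\tau_0$.
\end{enumerate}
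\end{theorem}

Parts \ref{main1} and \ref{main2} are the two expansions in Theorem 3.3 of \cite{lin2024}, without their conditions $M\log n/n\to0$ and $\log(n/M)/M\to0$. The condition $\sigma>0$ is not listed in that theorem but is used in its proof.

Part \ref{main3} differs from the original, which asserts \eqref{eq:normal} with $\sigma_*=\sigma$, and \eqref{eq:consistent}, for the stratified scheme without requiring $\tau_1=\tau_0$. Part II.2 of the original proof treats the units as conditionally i.i.d.\ draws from the whole sample, which they are only under the pooled scheme. Stratification freezes the treated fraction and so loses its contribution to the variance. The following example does not rely on Theorem \ref{thm:main}.

\begin{example}[Failure of the stratified scheme]\label{ex}
Let $X$ be uniform on $[0,1]$, $e(x)=(1+2x)/4$, $Y(0)=0$, $Y(1)=X$, $\hat\mu_\omega=\mu_\omega$, and $M=\lceil n^{1/3}\rceil$. All the assumptions of \citet[Theorem 3.3]{lin2024} hold. Once both groups have at least $M$ members, $\hat\tau_M^{\rm bc}=n^{-1}\sum_iX_i$ and $\hat\tau_M^{*,{\rm bc}}=n^{-1}\sum_iX_i^*$ exactly. Here $p=1/2$, $\E[X\given D=1]=7/12$ and $\E[X\given D=0]=5/12$. The limiting sampling variance is $\Var[X]=12/144$, whereas the limit law of the stratified bootstrap has variance $\E\,\Var[X\given D]=11/144$.
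\end{example}

The one-dimensional result of \citet[Corollary 3.1]{lin2024} follows as well, with the same correction.

\begin{corollary}[No bias correction when $d=1$]\label{cor}
Let Assumption \ref{asp:1} hold with $d=1$, let $\cX$ be bounded, and let $\mu_0,\mu_1$ be Lipschitz on $\cX$. If $M\to\infty$ and $M^2/n\to0$, then $\sqrt nB_M^*=o_\P(1)$ under each scheme. The conclusions of Theorem \ref{thm:main}\ref{main2} and, if $\sigma>0$, of Theorem \ref{thm:main}\ref{main3} hold with $\hat\tau_M,\hat\tau_M^*$ in place of $\hat\tau_M^{\rm bc},\hat\tau_M^{*,{\rm bc}}$.
\end{corollary}

\section{Matched times in the bootstrap space}\label{sec:times}

This section states the two lemmas, which hold under each of the three schemes. Write $\bB(z,\rho)$ for the open ball with center $z$ and radius $\rho$, and $V_d$ for the volume of $\bB(0,1)$.

\begin{definition}[Matched times and covering count]
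Let $L_i$ be the total number of times that copies of $O_i$ serve as matches in the bootstrap sample. Let $R_j$ be the distance from $X_j^*$ to its farthest match, or zero if it has none. For $x\in\bR^d$, let
\[
K(x):=\sum_{j=1}^n\ind\big(\|x-X_j^*\|\le R_j\big).
\]
\end{definition}

Since $X$ has a density, almost surely the $X_i$ are distinct and no two of them are equidistant from a third. Ties thus occur only among copies of one observation, and $L_i$ and $K$ are functions of $(\mX,\mD,\mW)$ however ties are broken. A unit that uses a copy of $O_i$ is counted in $K(X_i)$, and it uses at most $W_i$ such copies. This gives the first of the following relations, and the second is immediate:
\begin{equation}\label{eq:K}
L_i\le W_iK(X_i),\qquad \int_{\bR^d}K(x)\,{\rm d}x=V_d\sum_{j=1}^nR_j^d.
\end{equation}

\begin{lemma}[Moments of the covering count]\label{lem:cover}
Under Assumption \ref{asp:1}, for each $q\ge1$ there is a constant $C=C(d,\eta,q)$ such that, for all $n,M\ge1$,
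\[
\sup_{x\in\bR^d}\E[K(x)^q\given\mX]\le CM^q\quad\text{almost surely}.
\]
\end{lemma}

Let $f_1:=ef$ and $f_0:=(1-e)f$, so that $\P(X\in A,D=\omega)=\int_Af_\omega$. Put $r_i:=f_{1-D_i}(X_i)/f_{D_i}(X_i)$, which is at most $1/\eta$.

\begin{lemma}[Limit of the matched times]\label{lem:limit}
Under Assumption \ref{asp:1}, if $M\to\infty$ and $M/n\to0$, then $L_1/M-W_1r_1=o_\P(1)$.
\end{lemma}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
{\bf Part I.} We prove \ref{main1}. Put $U_i:=Y_i-\mu_{D_i}(X_i)$ and $\Delta_i:=L_i/M-W_ir_i$. By \ref{W2} and Chebyshev's inequality, the fraction of treated units tends to $p\in(0,1)$ in probability. So with probability tending to one both groups have at least $M$ units. On this event, substituting $Y_i=\mu_{D_i}(X_i)+U_i$ in the definition of $\hat\tau_M^*$ gives
\begin{align*}
\hat\tau_M^*-B_M^*&=\frac1n\sum_{i=1}^nW_i\{\mu_1(X_i)-\mu_0(X_i)\}+\frac1n\sum_{i=1}^n(2D_i-1)\Big(W_i+\frac{L_i}M\Big)U_i\\
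&=\frac1n\sum_{i=1}^nW_i\chi_0(O_i)+\frac1n\sum_{i=1}^n(2D_i-1)\Delta_iU_i,
\end{align*}
because the coefficient of $U_i$ in $\chi_0(O_i)$ is $(2D_i-1)(1+r_i)$. By \ref{W1}, given $(\mX,\mD,\mW)$ the $U_i$ are independent and centered, with variances at most $C_\sigma$, while the $\Delta_i$ are fixed. Hence, by exchangeability,
\[
\E\Big[\Big\{\frac1{\sqrt n}\sum_{i=1}^n(2D_i-1)\Delta_iU_i\Big\}^2\Big]\le C_\sigma\E[\Delta_1^2].
\]
By \eqref{eq:K}, $|\Delta_1|\le W_1\{K(X_1)/M+1/\eta\}$. This is bounded in $L^3$ by the Cauchy--Schwarz inequality and Lemma \ref{lem:cover} with $q=6$. Since $\Delta_1=o_\P(1)$ by Lemma \ref{lem:limit}, it follows that $\E[\Delta_1^2]\to0$. As $\sum_iW_i=n$, this proves \ref{main1}.

\medskip
{\bf Part II.} We prove \ref{main2}. When $\cX$ is bounded, $K$ vanishes outside a fixed ball. So \eqref{eq:K} and Lemma \ref{lem:cover} with $q=1$ give $\E\sum_jR_j^d=O(M)$. By Jensen's inequality,
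\begin{equation}\label{eq:radii}
\frac1n\sum_{j=1}^nR_j^\ell=O_\P\big((M/n)^{\ell/d}\big),\qquad1\le\ell\le d.
\end{equation}
Note that $k\le d$ for every $d\ge1$. Expand $\hat\mu_\omega-\mu_\omega$ around each $X_j^*$ by Taylor's formula, with remainder of order $k$. Assumption \ref{asp:2} and \eqref{eq:radii} yield
\[
|\hat B_M^*-B_M^*|\le\sum_{\ell=1}^kO_\P(n^{-\gamma_\ell})\,\frac1n\sum_{j=1}^nR_j^\ell=\sum_{\ell=1}^kO_\P\big(n^{-\gamma_\ell}(M/n)^{\ell/d}\big)=o_\P(n^{-1/2}),
\]
since $M=o(n^\gamma)$ and $(\gamma-1)\ell/d\le\gamma_\ell-1/2$. Together with \ref{main1}, this gives
\begin{equation}\label{eq:bc}
\sqrt n(\hat\tau_M^{*,{\rm bc}}-\tau)=\frac1{\sqrt n}\sum_{i=1}^nW_i\{\chi_0(O_i)-\tau\}+o_\P(1)
\end{equation}
under each scheme. Subtracting \eqref{eq:bc} for the trivial scheme proves \ref{main2}.

\medskip
{\bf Part III.} We prove \ref{main3}. Since $\E[\chi_0(O)\given X,D]=\mu_1(X)-\mu_0(X)$, we have $\E[\chi_0(O)\given D]=\tau_D$ and $\E[\chi_0(O)]=\tau$. The limit law of $\sqrt n(\hat\tau_M^{\rm bc}-\tau)$ follows from \eqref{eq:bc} for the trivial scheme and the central limit theorem.

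For the other schemes we use the bootstrap central limit theorem for a sample mean \citep[Theorem 2.1]{bickel1981}. It says that if $\xi_1,\xi_2,\ldots$ are i.i.d.\ with finite variance $v$, and $\bar\xi_m^*$ is the mean of $m$ draws with replacement from $\xi_1,\ldots,\xi_m$, then almost surely the conditional law of $\sqrt m(\bar\xi_m^*-\bar\xi_m)$ converges weakly to $N(0,v)$. (The case $v=0$ is trivial.) For the pooled scheme it applies directly to the leading term in \ref{main2}, with $v=\sigma^2$. For the stratified scheme that term equals
\[
\sum_{\omega=0}^1\sqrt{\frac{n_\omega}n}\cdot\frac1{\sqrt{n_\omega}}\sum_{i:D_i=\omega}(W_i-1)\chi_0(O_i).
\]
The two inner sums are independent given $\mO$, the successive observations of each group are i.i.d., and $n_1/n\to p$ almost surely. So the conditional limit law is centered normal with variance
\[
\E\,\Var[\chi_0(O)\given D]=\sigma^2-\Var[\tau_D]=\sigma^2-p(1-p)(\tau_1-\tau_0)^2.
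\]
If this were zero, we would have $\tau_1\ne\tau_0$ and $\chi_0(O)=\tau_D$ almost surely. Then $\mu_1(X)-\mu_0(X)=\tau_D$, making $D$ a function of $X$, contrary to Assumption \ref{asp:1}(i).

Thus $\sigma_*>0$ under both schemes, and the conditional distribution functions of the leading term converge uniformly by P\'olya's theorem. For any $\epsilon>0$, adding a remainder $Z_n=o_\P(1)$ increases the uniform distance to the limit by at most $\P(|Z_n|>\epsilon\given\mO)+\epsilon/\sigma_*$. This proves \eqref{eq:normal}. Comparing the two normal limits shows that \eqref{eq:consistent} holds exactly when $\sigma_*=\sigma$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}
The Lipschitz condition and \eqref{eq:radii} give $B_M^*=O_\P(M/n)=o_\P(n^{-1/2})$. By Theorem \ref{thm:main}\ref{main1}, the expansion \eqref{eq:bc} therefore holds for $\hat\tau_M^*$ under each scheme. The rest of the proof above uses only this expansion.
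\end{proof}

\appendix

\section{Proofs of the lemmas in Section \ref{sec:times}}

For $A\subset\bR^d$, denote the numbers of observations and of units of group $\omega$ in $A$ by
\[
S_\omega(A):=\sum_{i=1}^n\ind(X_i\in A,D_i=\omega),\qquad N_\omega(A):=\sum_{i=1}^nW_i\ind(X_i\in A,D_i=\omega).
\]
By \ref{W2}, given $\mO$, the count $N_\omega(A)$ is binomial with mean $S_\omega(A)$.

\begin{proof}[Proof of Lemma \ref{lem:cover}]
All probabilities and norms in this proof are conditional on $\mX$, whose points we may take to be distinct. If $Z$ is a sum of independent Bernoulli variables and $0\le t\le1$, then $\E\exp(-tZ)\le\exp(-t\,\E Z/2)$, because $1-\exp(-t)\ge t/2$. Let $A$ contain at least $m$ of the $X_i$. Then $S_\omega(A)$ is such a sum, with mean at least $\eta m$. Markov's inequality and two uses of this bound, the first given $\mO$, show that
\begin{equation}\label{eq:tail}
\P\{N_\omega(A)<M\}\le3\,\E\exp\Big\{-\frac{N_\omega(A)}M\Big\}\le3\,\E\exp\Big\{-\frac{S_\omega(A)}{2M}\Big\}\le3\exp\Big(-\frac{\eta m}{4M}\Big).
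\end{equation}

Fix $x$. Let $A_i:=\bB(X_i,\|X_i-x\|)$, and let $G_i$ be the event $\min_\omega N_\omega(A_i)<M$. Fewer than $M$ units of the other group are strictly closer to a unit than its farthest match. So a copy of $O_i$ can be counted in $K(x)$ only on $G_i$, and
\[
K(x)\le\sum_{i=1}^nW_i\ind(G_i).
\]

By compactness of the unit sphere, $\bR^d\setminus\{x\}$ can be partitioned into $\kappa=\kappa(d)$ cones with apex $x$, in each of which any two rays make an angle less than $\pi/3$. If $y,z$ lie in one cone and $\|y-x\|\le\|z-x\|$, then
\[
\|y-z\|^2<\|y-x\|^2+\|z-x\|^2-\|y-x\|\,\|z-x\|\le\|z-x\|^2.
\]
Number the sample points in each cone $1,2,\ldots$ in order of nondecreasing distance from $x$. Let $m_i$ be the number given to $X_i$, with $m_i:=0$ if $X_i=x$. By the last display $A_i$ contains at least $m_i$ sample points, so \eqref{eq:tail} gives $\P(G_i)\le6\exp\{-\eta m_i/(4M)\}$. Each value of $m_i$ occurs at most $\kappa$ times. The Minkowski and Cauchy--Schwarz inequalities now give, for a constant $C_q$ depending only on $q$,
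\[
\|K(x)\|_{L^q}\le\sum_{i=1}^n\|W_i\|_{L^{2q}}\,\P(G_i)^{1/(2q)}\le C_q\kappa\sum_{m=0}^\infty\exp\Big(-\frac{\eta m}{8qM}\Big)\le C_q\kappa\Big(1+\frac{8qM}\eta\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
By bounded convergence it suffices to argue conditionally on $(X_1,D_1)=(x,\omega)$, for almost every $(x,\omega)$. We may thus assume that $f_\omega(x)>0$ and, by the Lebesgue differentiation theorem, that
\begin{equation}\label{eq:lebesgue}
\int_{\bB(x,\delta)}|f_a(y)-f_a(x)|\,{\rm d}y=o(\delta^d)\quad\text{as }\delta\to0,\qquad a\in\{0,1\}.
\end{equation}
Define $h$ by $nf_\omega(x)V_dh^d=M$, so that $h\to0$, and write $A(u,\rho):=\bB(x+hu,h\rho)$.

Fix $u\in\bR^d$, $\rho>0$ and $a\in\{0,1\}$, and let $A=A(u,\rho)$. Apart from a fixed contribution of at most one from $O_1$, the count $S_a(A)$ is binomial with mean $(n-1)\int_Af_a$. By \eqref{eq:lebesgue} with $\delta=h(\|u\|+\rho)$, this mean is $M\{\rho^df_a(x)/f_\omega(x)+o(1)\}$. Also $\E N_a(A)=\E S_a(A)$ and $\Var[N_a(A)]\le\E S_a(A)+\Var[S_a(A)]=O(M)$. Since $M\to\infty$, Chebyshev's inequality gives
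\begin{equation}\label{eq:lln}
N_a(A(u,\rho))/M=\rho^df_a(x)/f_\omega(x)+o_\P(1).
\end{equation}

Fix $\epsilon\in(0,1/2)$ and a finite set $F\subset\bR^d$ such that every point of $\bB(0,2)$ is within $\epsilon$ of a point of $F$. By \eqref{eq:lln}, with probability tending to one,
\[
N_\omega(A(u,1-\epsilon))<M<N_\omega(A(u,1+\epsilon))\quad\text{for all }u\in F.
\]
On this event, consider any unit of group $1-\omega$, and write its position as $x+hz$.
\begin{itemize}[itemsep=0pt]
\item If $\|z\|<1-2\epsilon$, take $u\in F$ within $\epsilon$ of $z$. The closed ball of radius $h\|z\|$ around the unit lies in $A(u,1-\epsilon)$, so it holds fewer than $M$ units of group $\omega$. All of these are matches of the unit, including the $W_1$ copies of $O_1$.
\item If $\|z\|\ge1+2\epsilon$, take $u\in F$ within $\epsilon$ of $z':=(1+2\epsilon)z/\|z\|$. Then
\[
A(u,1+\epsilon)\subset A(z',1+2\epsilon)\subset A(z,\|z\|).
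\]
So more than $M$ units of group $\omega$ are strictly closer to the unit than $x$ is, and no copy of $O_1$ is among its matches.
\end{itemize}
Therefore, with probability tending to one,
\[
W_1N_{1-\omega}(A(0,1-2\epsilon))\le L_1\le W_1N_{1-\omega}(A(0,1+2\epsilon)).
\]
After division by $M$, the two bounds equal $W_1\{(1\mp2\epsilon)^dr_1+o_\P(1)\}$ by \eqref{eq:lln}. Since $\E W_1=1$ and $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abadie and Imbens(2006)]{abadie2006}
Abadie, A. and Imbens, G.~W. (2006). Large sample properties of matching estimators for average treatment effects. \emph{Econometrica}, 74(1):235--267.

\bibitem[Abadie and Imbens(2008)]{abadie2008}
Abadie, A. and Imbens, G.~W. (2008). On the failure of the bootstrap for matching estimators. \emph{Econometrica}, 76(6):1537--1557.

\bibitem[Abadie and Imbens(2011)]{abadie2011}
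Abadie, A. and Imbens, G.~W. (2011). Bias-corrected matching estimators for average treatment effects. \emph{Journal of Business \& Economic Statistics}, 29(1):1--11.

\bibitem[Biau and Devroye(2015)]{biau2015}
Biau, G. and Devroye, L. (2015). \emph{Lectures on the Nearest Neighbor Method}. Springer.

\bibitem[Bickel and Freedman(1981)]{bickel1981}
Bickel, P.~J. and Freedman, D.~A. (1981). Some asymptotic theory for the bootstrap. \emph{The Annals of Statistics}, 9(6):1196--1217.

\bibitem[Devroye et~al.(2017)]{devroye2017}
Devroye, L., Gy\"orfi, L., Lugosi, G., and Walk, H. (2017). On the measure of Voronoi cells. \emph{Journal of Applied Probability}, 54(2):394--408.

\bibitem[Efron(1979)]{efron1979}
Efron, B. (1979). Bootstrap methods: another look at the jackknife. \emph{The Annals of Statistics}, 7(1):1--26.

\bibitem[Liiti\"ainen et~al.(2008)]{liitiainen2008}
Liiti\"ainen, E., Lendasse, A., and Corona, F. (2008). Bounds on the mean power-weighted nearest neighbour distance. \emph{Proceedings of the Royal Society A}, 464(2097):2293--2301.

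\bibitem[Lin et~al.(2023)]{lin2023}
Lin, Zhexiao, Ding, P., and Han, F. (2023). Estimation based on nearest neighbor matching: from density ratio to average treatment effect. \emph{Econometrica}, 91(6):2187--2217.

\bibitem[Lin and Han(2024)]{lin2024}
Lin, Ziming and Han, F. (2024). On the consistency of bootstrap for matching estimators. arXiv:2410.23525.

\bibitem[Lin and Han(2026)]{lin2026}
Lin, Ziming and Han, F. (2026). Bootstrap consistency for general double/debiased machine learning estimators. arXiv:2604.17239.

\bibitem[Shi et~al.(2024)]{shi2024}
Shi, Z., Bhattacharjee, C., Balasubramanian, K., and Polonik, W. (2024). Gaussian and bootstrap approximation for matching-based average treatment effect estimators. arXiv:2412.17181.

\bibitem[Stone(1977)]{stone1977}
Stone, C.~J. (1977). Consistent nonparametric regression. \emph{The Annals of Statistics}, 5(4):595--620.

\bibitem[Viel(2026)]{viel2026}
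Viel, S. (2026). Nearest-neighbour matching on unbounded supports and covariate shift transfer. arXiv:2605.16027.

\end{thebibliography}

\end{document}
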